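\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\SW}{\sigma^{\rm sl}}

\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
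\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Perron's method for crystalline MCF]{Perron's method for the crystalline mean curvature flow with a nonuniform driving force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Giga and Po\v{z}\'ar that the crystalline flow $V=g(\nu,\kappa_\sigma+f)$ has a unique global level set flow from every compact initial hypersurface. The hypotheses and the notion of viscosity solution are theirs. The solution is constructed by Perron's method from Lipschitz barriers that carry a Cahn--Hoffman vector field, so neither smoother problems nor equi-continuity estimates are needed. The comparison principle is proved by testing both functions with the same facet, and it holds for merely semicontinuous sub- and supersolutions.
\end{abstract}

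\maketitle

\tableofcontents

\section{Introduction}

In \cite{GP3}, building on \cite{GP1,GP2}, Giga and Po\v{z}\'ar solved the initial value problem for
\begin{align}
\label{mcf}
V=g\big(\nu,\kappa_\sigma+f(x,t)\big)
\end{align}
by the level set method. The unknown is a moving hypersurface in $\Rn$, $n\geq2$, with unit normal $\nu$, normal velocity $V$ and crystalline mean curvature $\kappa_\sigma$. The anisotropy $\sigma$ is called \emph{crystalline} if $\sigma(p)=\max_{z\in W}z\cdot p$ for a convex polytope $W$ with the origin in its interior. No symmetry of $W$ is required.

The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem~1.1]{GP3}}]
\label{th:main}
Let $\sigma$ be a crystalline anisotropy. Let $g\in C(\mathcal S^{n-1}\times\R)$ and $f\in C(\Rn\times\R)$, and suppose that for some constants $L_g,L_f$ every $g(\nu,\cdot)$ is non-decreasing and $L_g$-Lipschitz and every $f(\cdot,t)$ is $L_f$-Lipschitz. Then each compact initial hypersurface generates a unique global-in-time level set flow of \eqref{mcf}.
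\end{theorem}

Let us spell out the conclusion. The level set equation of \eqref{mcf} is
\begin{align}
\label{pde}
u_t+F\big(\nabla u,\divo(\nabla\sigma(\nabla u))-f\big)=0,
\end{align}
with $F(p,\xi):=|p|\,g(p/|p|,-\xi)$ and $F(0,\xi):=0$. The function $F$ is continuous and positively one-homogeneous in $p$, and
\begin{align}
\label{F}
0\leq F(p,\xi)-F(p,\xi+s)\leq L_g|p|s\qquad\text{for }s\geq0.
\end{align}
Let $\Omega_0$ be an open set with compact boundary $\Gamma_0$. Take a continuous $u_0$, constant outside a ball, with $\Omega_0=\set{u_0<0}$ and $\Gamma_0=\set{u_0=0}$, for instance a truncated signed distance. A \emph{level set flow} consists of the sets $\Omega_t=\set{u(\cdot,t)<0}$ and $\Gamma_t=\set{u(\cdot,t)=0}$, where $u$ is a viscosity solution of \eqref{pde} with initial data $u_0$ that is constant outside a ball on each bounded time interval. The theorem says that these sets exist for all $t\geq0$ and depend only on $\Omega_0$.

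In \cite{GP3} the solution is a limit of solutions for smooth anisotropies, which are in turn approximated using energies of quadratic growth. The passage to the limit uses Mosco convergence and elliptic regularity. Moreover, the comparison principle there requires one of the two functions to be continuous, so uniform Lipschitz and H\"older estimates have to be proved, the first by the Crandall--Ishii lemma. None of these steps occurs below.

We use Perron's method instead. A \emph{barrier} is a Lipschitz function that satisfies \eqref{pde} with a strict inequality when $\nabla\sigma(\nabla u)$ is replaced by \emph{some} Cahn--Hoffman vector field with continuous divergence. Two barriers are compared by one integration by parts (Lemma~\ref{le:barriers}). For functions that obey comparison with barriers, Perron's construction and the invariance under relabeling of the level sets then take a few lines each. A single argument (Theorem~\ref{th:consistency}) shows that such functions satisfy the viscosity inequalities of \cite{GP3}.

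Perron's method needs a comparison principle for semicontinuous functions, which was left open in \cite[Section~3]{GP3}. We prove it for \eqref{pde} in Theorem~\ref{th:comparison}. The proof is short for two reasons. Flatness comes from choosing a gradient $p$ that minimizes $\dim\partial\sigma(p)$, and the subsolution and the supersolution are tested with the \emph{same} facet, so that no comparison of different facets is needed.

From \cite{GP1,GP2,GP3} we take definitions and some ideas, credited below, but our proofs invoke none of their results. The only outside results used are textbook facts from convex and nonsmooth analysis, stated where they occur. We do not reprove the convergence of smooth approximations or the regularity estimates of \cite{GP3}, which are not part of Theorem~\ref{th:main}.

\subsection*{Literature overview}
Motion by crystalline curvature goes back to Angenent and Gurtin \cite{AG} and Taylor \cite{T}; see the survey \cite{GP4}. For the law $V=M(\nu)(\kappa_\sigma+f)$ with a convex mobility $M$, well-posedness for general norms $\sigma$ and unbounded sets is due to Chambolle, Morini, Novaga and Ponsiglione \cite{CMP,CMNP1}. A shorter proof is in \cite{CMNP2}, and a recent construction for $f=0$ by elliptic regularization is in \cite{ADMS}. These works treat laws that are linear in the curvature. For general $g$ we know of no proof of Theorem~\ref{th:main} besides \cite{GP3}.

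Perron's method was brought into viscosity theory by Ishii \cite{I}. For graph-like curves with a nonuniform force it was carried out in \cite{GGN}, based on the comparison principle of \cite{GGR}. The introduction of \cite{GP1} names the obstacle in higher dimensions: the curvature need not be constant on a facet. Our barriers avoid it because their vector fields need not be minimal and their domains are arbitrary. Defining weak solutions by comparison with regular ones is an old idea, found in De Giorgi's minimal barriers \cite{BN1} and in \cite{BS}. Regular crystalline evolutions equipped with a Cahn--Hoffman field appear in \cite{BN2}.

Several devices are adapted from the viscosity approach. The shift parameter in the doubling of variables and its use for flattening come from \cite{GG,GGP,GP1}. Perturbing a faceted test function by the resolvent, after reducing its slope and choosing a good translation, is the idea of the stability proofs in \cite{GGP,GP1,GP3}. Cahn--Hoffman fields are patched in \cite{GP1}. In \cite{GP2} admissible facets are obtained by running the total variation flow from a distance function, where we take one resolvent step, and Wulff barriers like those of Section~\ref{se:existence} are used.

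\medskip
The plan of the paper is the following. Section~\ref{se:visc} recalls the notion of viscosity solution, and Section~\ref{se:comparison} contains the comparison principle. Barriers are introduced in Section~\ref{se:barriers}. In Section~\ref{se:existence} we construct the solution and prove Theorem~\ref{th:main}. Appendix~\ref{se:resolvent} proves the standard properties of the resolvent that we use.

\section{Viscosity solutions}
\label{se:visc}

The hypotheses of Theorem~\ref{th:main} are in force throughout. We write $Q:=\Rn\times(0,T)$ for a given $T>0$, and $s^\pm:=\max(\pm s,0)$.

\subsection{Facets}

Let $Z$ be a Euclidean space of dimension $k$, and let $\tau(p)=\max_{z\in P}z\cdot p$ for a convex polytope $P\subset Z$. Then
\begin{align*}
\partial\tau(p)=\set{z\in P: z\cdot p=\tau(p)}.
\end{align*}
Let $U$ be a bounded open subset of $Z$, or the torus $\T$ obtained by identifying opposite faces of a cube in $Z$. The \emph{Cahn--Hoffman fields} of a Lipschitz function $\psi$ are the elements of
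\begin{align*}
CH(\psi;U):=\set{z\in L^\infty(U;Z): z\in\partial\tau(\nabla\psi)\text{ a.e.},\ \divo z\in L^2(U)}.
\end{align*}
Since $\partial\tau(p)\subset\partial\tau(sp)$ for $s\geq0$, we have
\begin{align}
\label{relabel}
CH(\psi;U)\subset CH(S\circ\psi;U)
\end{align}
for every continuous, piecewise linear, non-decreasing $S$.

We call $(\psi,U)$ a \emph{Cahn--Hoffman pair} if $\psi\in\Lip(Z)$, the bounded open set $U\subset Z$ contains the \emph{facet} $\set{\psi=0}$, and $CH(\psi;U)\neq\emptyset$. The divergences of the fields in $CH(\psi;U)$ form a convex subset of $L^2(U)$, which is closed by weak-$*$ compactness. For $f\in\Lip(Z)$ we may therefore put
\begin{align*}
\Lambda_f[\psi]:=\divo z_{\min}-f\qquad\text{on }\set{\psi=0},
\end{align*}
where $z_{\min}$ minimizes $\norm{\divo z-f}_{L^2(U)}$ in $CH(\psi;U)$. At interior points $x$ of the facet, let
\begin{align*}
\underline\Lambda_f[\psi](x):=\lim_{\rho\searrow0}\essinf_{B_\rho(x)}\Lambda_f[\psi],\qquad
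\overline\Lambda_f[\psi](x):=\lim_{\rho\searrow0}\esssup_{B_\rho(x)}\Lambda_f[\psi].
\end{align*}
If $k=0$, then $U=\T=\set0$, $\psi=0$, all divergences vanish and $\Lambda_f[\psi]=-f(0)$. The next two statements are then trivial, with $J_a$ the identity.

The following properties of the resolvent $J_a$ of the total variation are well known. A proof is in Appendix~\ref{se:resolvent}.

\begin{proposition}
\label{pr:resolvent}
There are maps $J_a:\Lip(\T)\to\Lip(\T)$, $a>0$, such that for all $w,\tilde w,f\in\Lip(\T)$:
\begin{enumerate}
\item $J_aw-w=a\divo z$ for some $z\in CH(J_aw;\T)$;
\item $\norm{J_aw-J_a\tilde w}_\infty\leq\norm{w-\tilde w}_\infty$, $\norm{\nabla J_aw}_\infty\leq\norm{\nabla w}_\infty$, and $J_aw\to w$ uniformly as $a\to0$;
\item if $CH(w;\T)\neq\emptyset$ and $z_{\min}$ minimizes $\norm{\divo z-f}_{L^2(\T)}$ in this set, then $(J_a(w-af)-w)/a\to\divo z_{\min}-f$ in $L^2(\T)$ as $a\to0$.
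\end{enumerate}
\end{proposition}

\begin{lemma}
\label{le:periodic}
Let $(\psi,U)$ be a Cahn--Hoffman pair. There are a torus $\T$, whose cube contains $\cl U$, and $\psi^\#\in\Lip(\T)$, equal to $\psi$ near the facet, with the following property. If $f\in\Lip(Z)$ and $f^\#\in\Lip(\T)$ agree near the facet and $\e>0$, then
\begin{align}
\label{yosida}
\frac{J_a(\e\psi^\#-af^\#)-\e\psi^\#}a\to\Lambda_f[\psi]\qquad\text{in }L^2(\set{\psi=0})\text{ as }a\to0.
\end{align}
In particular, for $f_1,f_2\in\Lip(Z)$,
\begin{align}
\label{f-dependence}
\big|\Lambda_{f_1}[\psi]-\Lambda_{f_2}[\psi]\big|\leq\sup_U|f_1-f_2|\qquad\text{a.e. on }\set{\psi=0}.
\end{align}
\end{lemma}

\begin{proof}
Fix $0<\eta<\min_{\partial U}|\psi|$, so that $K:=\set{x\in U:|\psi(x)|\leq\eta}$ is compact. Take $\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ on $K$. Let $\psi^\#:=\psi$ on $K$ and $\psi^\#:=\eta\sign\psi$ elsewhere. This function is a truncation of $\psi$ in $U$ and is locally constant off $K$. By \eqref{relabel} it has the Cahn--Hoffman field $\chi z+(1-\chi)z_0$, where $z\in CH(\psi;U)$ and $z_0\in P$. If $k\geq2$, the function and the field are constant outside a ball, so they descend to a large torus. If $k=1$ and the values of $\psi^\#$ near $\pm\infty$ differ, we first insert an affine ramp to the right of $\cl U$ that makes them equal. We take the field to be constant on the ramp and interpolate it linearly to $z_0$ on the adjacent flat parts. In all cases $CH(\e\psi^\#;\T)=CH(\psi^\#;\T)\neq\emptyset$.

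Let $z_1\in CH(\psi;U)$ and $z_2\in CH(\psi^\#;\T)$ be minimizers for $f$ and $f^\#$. By Proposition~\ref{pr:resolvent}(c), \eqref{yosida} follows if $\divo z_1=\divo z_2$ a.e.\ on the facet. Put $\beta:=(1-|\psi|/r)^+$ in $U$ and $\beta:=0$ elsewhere. For small $r$, its support is a compact subset of $U$ near which $\psi^\#=\psi$ and $f^\#=f$. There $z_1\cdot\nabla\psi=\tau(\nabla\psi)=z_2\cdot\nabla\psi$, and hence
\begin{align*}
\divo\big(\beta(z_2-z_1)\big)=\beta\divo(z_2-z_1).
\end{align*}
The field $z_1+\beta(z_2-z_1)$ competes with $z_1$, and $z_2+\beta(z_1-z_2)$ competes with $z_2$. Minimality on a convex set gives
\begin{align*}
\int\beta\,(\divo z_1-f)\divo(z_2-z_1)\geq0,\qquad
\int\beta\,(\divo z_2-f)\divo(z_1-z_2)\geq0.
\end{align*}
Adding, we get $\int\beta\,|\divo(z_1-z_2)|^2\leq0$, which proves \eqref{yosida}. For \eqref{f-dependence}, take $f_i^\#=\chi f_i$ and use Proposition~\ref{pr:resolvent}(b).
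\end{proof}

\subsection{Slicing}

For $p\in\Rn$, the set $\partial\sigma(p)$ is the face of $W$ on which $z\cdot p$ is maximal. Let $Z_p$ be the linear subspace parallel to the affine hull of this face. Then $p\perp Z_p$. When $p$ is fixed, we write $x=x'+x''$ with $x'\in Z_p$ and $x''\in Z_p^\perp$. All $z\in\partial\sigma(p)$ have the same component $z''$, which we call $e_p$. The \emph{sliced anisotropy} is
\begin{align*}
\SW_p(w):=\lim_{s\searrow0}\frac{\sigma(p+sw)-\sigma(p)}s=\max_{z\in\partial\sigma(p)}z'\cdot w,\qquad w\in Z_p.
\end{align*}
A vertex of $W$ that does not maximize $z\cdot p$ does not maximize $z\cdot(p+q)$ for small $q$ either. Therefore
\begin{align}
\label{slice}
\partial\sigma(p+q)=e_p+\partial\SW_p(q')\subset\partial\sigma(p)\qquad\text{for all small }q\in\Rn.
\end{align}

\subsection{Definition of viscosity solutions}

\begin{definition}[{\cite[Section~2.3]{GP3}}]
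\label{de:visc}
A \emph{test function} at $(\hat x,\hat t)\in Q$ with slope $\hat p\in\Rn$ is a function
\begin{align}
\label{test}
\varphi(x,t)=\psi_0(x')+\theta(x'')+\hat p\cdot x+\gamma(t).
\end{align}
Here $\gamma\in C^1(\R)$, $\theta\in C^1(Z_{\hat p}^\perp)$ with $\nabla\theta(\hat x'')=0$, and $\psi_0\in\Lip(Z_{\hat p})$ vanishes near $\hat x'$ and satisfies $\sign\psi_0=\sign\psi$ for a Cahn--Hoffman pair $(\psi,U)$ with respect to $\tau=\SW_{\hat p}$.

An upper semicontinuous $u$ is a \emph{viscosity subsolution} of \eqref{pde} on $Q$ if
\begin{align}
\label{visc-ineq}
\gamma'(\hat t)+F\big(\hat p,\underline\Lambda_{\hat f}[\psi](\hat x')\big)\leq0,\qquad\hat f(w):=f(w+\hat x'',\hat t),
\end{align}
whenever $\varphi$ is such a test function and, for all small $h\in Z_{\hat p}$, the maximum of $u-\varphi(\cdot+h,\cdot)$ over $Q$ is attained at $(\hat x,\hat t)$. For a lower semicontinuous \emph{viscosity supersolution} one takes minima, $\overline\Lambda$ and the opposite inequality. A \emph{viscosity solution} is a continuous function with both properties. It is \emph{global} if it has them for every $T$.
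\end{definition}

\begin{remark}
It is shown in \cite{GP3} that $\Lambda_f[\psi]$ depends on the pair only through $\sign\psi$ and is locally bounded inside the facet. Our arguments rely on neither fact. The solution we construct satisfies $\gamma'(\hat t)+F(\hat p,c)\leq0$ for every choice of the pair and every real $c>\underline\Lambda_{\hat f}[\psi](\hat x')$. The comparison proof involves a single pair, for which we check boundedness.
\end{remark}

Replacing $u$, $f$, $\sigma(p)$, $F(p,\xi)$ by $-u$, $-f$, $\sigma(-p)$, $-F(-p,-\xi)$ preserves the hypotheses and exchanges subsolutions with supersolutions. We use this symmetry freely.

\section{Comparison principle}
\label{se:comparison}

\begin{theorem}[Comparison principle]
\label{th:comparison}
Let $u$ and $-v$ be bounded and upper semicontinuous on $\cl Q$, and constant on $\set{|x|\geq R}\times[0,T]$ for some $R>0$. Suppose that $u$ is a viscosity subsolution and $v$ a viscosity supersolution of \eqref{pde} on $Q$. If $u(\cdot,0)\leq v(\cdot,0)$, then $u\leq v$ on $Q$.
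\end{theorem}

We need two lemmas. The first produces flatness, and the second turns it into a facet.

\begin{lemma}
\label{le:flat}
Let $\ell:\Rn\to\R$ be semiconvex. Every open ball contains a point $\zeta$ at which $p=\nabla\ell(\zeta)$ exists and $\ell(\zeta+h)=\ell(\zeta)$ for all small $h\in Z_p$.
\end{lemma}

\begin{proof}
A semiconvex function is locally Lipschitz and differentiable a.e., and its gradient is continuous on the set where it exists \cite[Theorem~25.5]{R}. Among the points of differentiability in the ball, choose $\zeta$ so that $\dim Z_p$ is minimal for $p=\nabla\ell(\zeta)$. If $\tilde p$ is the gradient at a nearby point, then $Z_{\tilde p}\subset Z_p$ by \eqref{slice}. Minimality gives $Z_{\tilde p}=Z_p$, so $\tilde p\perp Z_p$. Thus $\nabla\ell\perp Z_p$ a.e.\ near $\zeta$, and the claim follows.
\end{proof}

\begin{lemma}
\label{le:facet}
Let $Z$ and $\tau$ be as in Section~\ref{se:visc}, and let $\bar u$ and $-\bar v$ be bounded and upper semicontinuous on $Z$. Suppose that $\bar u(0)=\bar v(0)=0$ and that, for some $\lambda\in(0,1]$,
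\begin{align}
\label{separated}
\bar u(x)\leq\bar v(y)\qquad\text{whenever }|x-y|\leq\lambda.
\end{align}
Suppose also that on $\set{|x|\geq R_1}$ both functions are constant and $\bar u<\bar v$. Then there are a Cahn--Hoffman pair $(\psi,B_{R_1+3}(0))$ with $\psi=0$ near $0$, and $\psi_1,\psi_2\in\Lip(Z)$ with $\sign\psi_1=\sign\psi_2=\sign\psi$, such that
\begin{align*}
\bar u\leq\psi_1(\cdot+h)\quad\text{and}\quad\psi_2(\cdot+h)\leq\bar v\qquad\text{for }|h|\leq\lambda/16.
\end{align*}
Moreover, $\Lambda_f[\psi]$ is bounded for each $f\in\Lip(Z)$.
\end{lemma}

\begin{proof}
We may assume $\dim Z\geq1$. The closed sets $A_1:=\set{\bar u\geq0}$ and $A_2:=\set{\bar v\leq0}$ contain $0$. Consider the $2$-Lipschitz function
\begin{align*}
d(x):=\min(\dist(x,A_2),2\lambda)-\min(\dist(x,A_1),\lambda).
\end{align*}
By its definition and \eqref{separated},
\begin{align*}
d\geq0\text{ on }A_1,\quad d\geq\lambda\text{ on }\set{\bar u>0},\quad
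d\leq0\text{ on }A_2,\quad d\leq-\lambda\text{ on }\set{\bar v<0}.
\end{align*}
Each $A_i$ either contains or misses $\set{|x|\geq R_1}$, and at most one contains it. So on $\set{|x|\geq R_1+2}$ the function $d$ equals one of the constants $2\lambda$, $\lambda$, $-\lambda$. In particular it defines a function on the torus of a large cube. Let $w:=J_ad$ in the cube and $w:=d$ outside, with $a$ so small that $|w-d|\leq\lambda/8$. Then
\begin{align*}
|w(x+h)-d(x)|\leq\lambda/4\qquad\text{for }x\in Z,\ |h|\leq\lambda/16.
\end{align*}
Let $S$ be the continuous odd function that is $0$ on $[0,\lambda/2]$, affine on $[\lambda/2,3\lambda/4]$ and $1$ beyond. Put $\psi:=S\circ w$. This function vanishes near $0$, is a nonzero constant for $|x|\geq R_1+2$, and is Lipschitz. By \eqref{relabel} it has a Cahn--Hoffman field in the cube with the Lipschitz divergence $f_0:=(J_ad-d)/a$. Hence $(\psi,B_{R_1+3}(0))$ is a Cahn--Hoffman pair with $\Lambda_{f_0}[\psi]=0$, and \eqref{f-dependence} bounds $\Lambda_f[\psi]$.

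Let $|h|\leq\lambda/16$. If $\bar u(x)>0$, then $\psi(x+h)=1$. If $\psi(x+h)<0$, then $x$ lies in the closed set $\set{d\leq-\lambda/4}$. That set misses $A_1$, so the supremum of $\bar u$ over it is negative, by semicontinuity and constancy at infinity. Therefore $\psi_1:=K\psi^+-\psi^-/K$ has the required property for large $K$. For the same reasons so does $\psi_2:=\psi^+/K-K\psi^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Suppose that $u(x_0,t_0)>v(x_0,t_0)$ at a point of $Q$. Choose $\gamma\in C^1(\R)$ and $\mu>0$ with $\gamma(0)=0$, $\gamma'\geq\mu$, $\gamma(T)>\sup u-\inf v$ and
\begin{align*}
m:=u(x_0,t_0)-v(x_0,t_0)-2\gamma(t_0)>0.
\end{align*}
For $\e,\delta\in(0,1)$ and $\zeta\in\Rn$ define on $\cl Q\times\cl Q$
\begin{align*}
\Psi_\zeta(x,t,y,s):=u(x,t)-v(y,s)-\frac{|x-y-\zeta|^2}{2\e}-\frac{(t-s)^2}{2\delta}-\gamma(t)-\gamma(s).
\end{align*}
The initial inequality orders the constant values of $u$ and $v$, so $\Psi_\zeta\leq0$ if $|x|,|y|\geq R$. Hence there is $R_0$, independent of $\e$, $\delta$ and $|\zeta|\leq1$, such that $|x|,|y|\leq R_0$ and $t,s<T$ wherever $\Psi_\zeta>0$.

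\medskip
\emph{Step 1: choice of the parameters.}
Let $\Phi_\e(x,y,t):=\Psi_0(x,t,y,t)$ and $M_\e:=\max\Phi_\e\geq m$. Being monotone in $\e$, the numbers $M_\e$ converge as $\e\to0$. Every maximizer of $\Phi_\e$ satisfies
\begin{align*}
\frac{|x-y|^2}{4\e}\leq M_{2\e}-M_\e\to0.
\end{align*}
If there were maximizers with $t=0$ for arbitrarily small $\e$, semicontinuity would give a point where $u(\cdot,0)-v(\cdot,0)\geq m$. We can therefore fix $\e$ so that
\begin{align}
\label{eps-choice}
t>0\quad\text{and}\quad L_gL_f|x-y|^2/\e<2\mu\qquad\text{at every maximizer of }\Phi_\e.
\end{align}

The function $\ell_\delta(\zeta):=\sup\Psi_\zeta$ is semiconvex, since $\Psi_\zeta+|\zeta|^2/(2\e)$ is affine in $\zeta$. Let $\zeta_\delta\in B_\delta(0)$ be given by Lemma~\ref{le:flat}. Evaluating at a maximizer of $\Phi_\e$ shows that $\liminf_{\delta\to0}\ell_\delta(\zeta_\delta)\geq M_\e>0$. So for small $\delta$ the function $\Psi_{\zeta_\delta}$ has a maximizer $(\hat x,\hat t,\hat y,\hat s)$. As $\zeta\mapsto\Psi_\zeta(\hat x,\hat t,\hat y,\hat s)$ touches $\ell_\delta$ from below at $\zeta_\delta$,
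\begin{align*}
p:=\nabla\ell_\delta(\zeta_\delta)=(\hat x-\hat y-\zeta_\delta)/\e.
\end{align*}
Since $(\hat t-\hat s)^2=O(\delta)$, the maximizers converge along a sequence $\delta\to0$ to a point $(x,t,y,t)$. By semicontinuity $(x,y,t)$ maximizes $\Phi_\e$. Put $R_1:=R+R_0$ and
\begin{align*}
\Delta:=\sup_{|X|\leq R_1+3}|f(\hat x+X,\hat t)-f(\hat y+X,\hat s)|.
\end{align*}
Along the sequence, $|p|\to|x-y|/\e$ and $\limsup\Delta\leq L_f|x-y|$. By \eqref{eps-choice} we can fix $\delta$, and drop it from the subscripts, so that
\begin{align}
\label{delta-choice}
\hat t,\hat s\in(0,T),\qquad\ell(\zeta)>0,\qquad L_g|p|\Delta<2\mu.
\end{align}

\emph{Step 2: separation of the variables.}
We decompose $\Rn$ along $Z_p$. With $\alpha:=(\hat t-\hat s)/\delta$, set
\begin{align*}
\gamma_1(t)&:=\alpha(t-\hat t)+(t-\hat t)^2/\delta+\gamma(t)-\gamma(\hat t),\\
\gamma_2(s)&:=\alpha(s-\hat s)-(s-\hat s)^2/\delta-\gamma(s)+\gamma(\hat s),\\
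\tilde u(X,t)&:=u(\hat x+X,t)-u(\hat x,\hat t)-p\cdot X-|X''|^2/\e-\gamma_1(t),\\
\tilde v(Y,s)&:=v(\hat y+Y,s)-v(\hat y,\hat s)-p\cdot Y+|Y''|^2/\e-\gamma_2(s).
\end{align*}
Expand the squares in $\Psi$, and use $p\perp Z_p$ and $|A-B|^2\leq2|A|^2+2|B|^2$. This gives
\begin{align}
\label{split}
\tilde u(X,t)-\tilde v(Y,s)\leq\Psi_{\zeta+X'-Y'}(\hat x+X,t,\hat y+Y,s)-\ell(\zeta).
\end{align}
On $Z_p$ define
\begin{align*}
\bar u(X'):=\sup_{X'',\,t}\tilde u(X'+X'',t),\qquad\bar v(Y'):=\inf_{Y'',\,s}\tilde v(Y'+Y'',s),
\end{align*}
where $t,s\in[0,T]$. Only a fixed bounded set of $X''$ and $Y''$ matters, so $\bar u$ and $-\bar v$ are bounded and upper semicontinuous.

The right-hand side of \eqref{split} is at most $\ell(\zeta+X'-Y')-\ell(\zeta)$, which vanishes for small $X'-Y'$ by the choice of $\zeta$. This is \eqref{separated}. Together with $\bar u(0)\geq0\geq\bar v(0)$ it yields $\bar u(0)=\bar v(0)=0$. For $|X'|\geq R_1$ the functions $\bar u$ and $\bar v$ are constant, and \eqref{split} with $Y'=X'$ shows that $\bar u-\bar v\leq-\ell(\zeta)<0$ there. Thus Lemma~\ref{le:facet} applies with $\tau=\SW_p$ and provides $\psi$, $\psi_1$, $\psi_2$.

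\medskip
\emph{Step 3: the contradiction.}
By that lemma, the test functions
\begin{align*}
&\psi_1(x'-\hat x')+|x''-\hat x''|^2/\e+p\cdot x+\gamma_1(t),\\
&\psi_2(y'-\hat y')-|y''-\hat y''|^2/\e+p\cdot y+\gamma_2(s)
\end{align*}
meet the conditions of Definition~\ref{de:visc} for $u$ at $(\hat x,\hat t)$ and for $v$ at $(\hat y,\hat s)$. Writing $f_1:=f(\hat x+\cdot,\hat t)$ and $f_2:=f(\hat y+\cdot,\hat s)$ on $Z_p$, we obtain
\begin{align*}
\alpha+\mu+F\big(p,\underline\Lambda_{f_1}[\psi](0)\big)\leq0\leq\alpha-\mu+F\big(p,\overline\Lambda_{f_2}[\psi](0)\big).
\end{align*}
By \eqref{f-dependence}, $\underline\Lambda_{f_1}[\psi](0)\leq\overline\Lambda_{f_2}[\psi](0)+\Delta$. Now \eqref{F} gives $2\mu\leq L_g|p|\Delta$, contrary to \eqref{delta-choice}.
\end{proof}

\section{Barriers}
\label{se:barriers}

For a locally Lipschitz function $\phi(x,t)$, let $D\phi(x,t)\subset\Rn\times\R$ be Clarke's generalized gradient. It is the convex hull of all limits of $(\nabla\phi,\phi_t)$ along points of differentiability tending to $(x,t)$. We need one fact about it \cite[Propositions~2.3.1--2.3.3, Theorem~2.5.1]{C}: at a local maximum of $\phi_1-\phi_2$, the sets $D\phi_1$ and $D\phi_2$ intersect.

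\begin{definition}
\label{de:barrier}
A locally Lipschitz function $\phi$ on an open set $O\subset Q$ is an \emph{upper barrier} if there is $z\in L^\infty(\Rn;\Rn)$ with continuous divergence such that $z\in\partial\sigma(\nabla\phi(\cdot,t))$ a.e.\ on each time slice of $O$, and
\begin{align*}
\alpha+F\big(p,\divo z(x)-f(x,t)\big)>0\qquad\text{for all }(x,t)\in O,\ (p,\alpha)\in D\phi(x,t).
\end{align*}
A function $u:Q\to\R$ is a \emph{subfunction} if, for every compact $N\subset Q$ and every upper barrier $\phi$ defined near $N$,
\begin{align*}
u\leq\phi\text{ on }\partial N\qquad\Longrightarrow\qquad u\leq\phi\text{ on }N.
\end{align*}
\emph{Lower barriers} and \emph{superfunctions} are defined by reversing the inequalities.
\end{definition}

Here $\partial N$ is the whole boundary of $N$ in $\Rn\times\R$, and no regularity is asked of $N$ or $u$. The main result of this section links these notions to Definition~\ref{de:visc}.

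\begin{theorem}
\label{th:consistency}
An upper semicontinuous subfunction is a viscosity subsolution of \eqref{pde}. A lower semicontinuous superfunction is a viscosity supersolution.
\end{theorem}

Before proving it, we record the two properties on which Perron's method rests.

\begin{lemma}
\label{le:barriers}
Let $\phi_1$ be a lower and $\phi_2$ an upper barrier near a compact set $N$. If $\phi_1\leq\phi_2$ on $\partial N$, then $\phi_1\leq\phi_2$ on $N$. In particular, an upper barrier on $Q$ is a superfunction.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be the associated fields, and suppose that $m:=\max_N(\phi_1-\phi_2)>0$. Each maximum point is interior, so $D\phi_1$ and $D\phi_2$ have a common element there. The barrier inequalities and the monotonicity of $F$ force $\divo z_1>\divo z_2$ at such a point. By compactness this inequality holds on $N\cap\set{\phi_1-\phi_2\geq m'}$ for some $m'\in(0,m)$. Let $t$ be the time of a maximum point, and put $\eta:=(\phi_1-\phi_2-m')^+(\cdot,t)$ on the time slice of $N$ and $\eta:=0$ elsewhere. Then $\eta$ is Lipschitz with compact support, and
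\begin{align*}
0<\int\eta\divo(z_1-z_2)\,dx=-\int_{\set{\eta>0}}(z_1-z_2)\cdot(\nabla\phi_1-\nabla\phi_2)\,dx\leq0
\end{align*}
by the monotonicity of $\partial\sigma$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{le:closure}
A finite-valued supremum of subfunctions is a subfunction. If $u$ is a locally bounded subfunction, then so are its upper semicontinuous envelope $u^*$ and $\Theta\circ u$ for every continuous non-decreasing $\Theta:\R\to\R$. The symmetric statements hold for superfunctions.
\end{lemma}

\begin{proof}
The first claim is immediate, and the one about $u^*$ follows from the continuity of barriers. If $\Theta$ is an increasing $C^1$ diffeomorphism of $\R$, then $D(\Theta^{-1}\circ\phi)$ is a positive multiple of $D\phi$. By homogeneity, $\Theta^{-1}\circ\phi$ is an upper barrier whenever $\phi$ is, with the same field. This proves the last claim for such $\Theta$. A general $\Theta$ is a locally uniform limit of these. Subfunctions are preserved under locally uniform limits, since constants may be added to barriers.
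\end{proof}

\subsection{Proof of Theorem~\ref{th:consistency}}

By symmetry it suffices to treat a subfunction $u$. Let $\varphi$ in \eqref{test} and the pair $(\psi,U)$ satisfy the conditions of Definition~\ref{de:visc}. We move $(\hat x,\hat t)$ to the origin and add a constant to $\gamma$ so that
\begin{align*}
\tilde u(x,t):=u(x,t)-\theta(x'')-\hat p\cdot x-\gamma(t)
\end{align*}
vanishes there. Suppose that \eqref{visc-ineq} fails, so that $\gamma'(0)+F(\hat p,c)>0$ for some $c>\underline\Lambda_{\hat f}[\psi](0)$. Choose $\eta>0$ so that \eqref{slice} holds at $\hat p$ for $|q|\leq\eta$, and
\begin{align}
\label{strict}
\alpha+F(p,\xi)>0\qquad\text{if }|(p,\alpha)-(\hat p,\gamma'(0))|\leq\eta\text{ and }\xi\leq c+\eta.
\end{align}
We shall construct an upper barrier that violates Definition~\ref{de:barrier}.

\medskip
\emph{Step 1: reducing the slope.}
Take $\psi^\#$ from Lemma~\ref{le:periodic}, and $f^\#\in\Lip(\T)$ equal to $\hat f$ near the facet. We regard functions on $\T$ as periodic functions on $Z_{\hat p}$. Fix $\rho>0$ so small that $L_f\rho\leq\eta/3$, that $\psi=0$ on $B_\rho(0)$, that $\psi^\#=\psi$ and $f^\#=\hat f$ on the compact set
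\begin{align*}
G:=\set{y\in Z_{\hat p}:\dist(y,\set{\psi=0})\leq\rho},
\end{align*}
and that $\tilde u(x,t)\leq\psi_0(x'+h)$ for all $h\in Z_{\hat p}$ with $|h|\leq2\rho$. The last requirement is the maximum condition in Definition~\ref{de:visc}.

The continuous function $m(y):=\min_{|h|\leq\rho}\psi_0(y+h)$ is nonpositive on $G$ and negative on the compact set $G\cap\cl{\set{\psi<0}}$. Hence $m\leq-2\e\psi^-=\e\psi-\e|\psi|$ on $G$ for all small $\e>0$. For these $\e$,
\begin{align}
\label{small-slope}
\tilde u(x,t)\leq\e\psi(x'+h)-\e|\psi(x'+h)|\qquad\text{if }|h|\leq\rho\text{ and }x'+h\in G.
\end{align}

\emph{Step 2: the barrier.}
For $a>0$ let
\begin{align*}
w_a:=J_a(\e\psi^\#-af^\#),\qquad\lambda_a:=(w_a-\e\psi^\#)/a.
\end{align*}
By Proposition~\ref{pr:resolvent}, $\lambda_a$ is continuous, $\lambda_a+f^\#=\divo z_a$ for some $z_a\in CH(w_a;\T)$, and $|\nabla w_a|\leq C(\e+a)$ with $C$ independent of $\e$ and $a$. For fixed $\e$, we have $a\lambda_a\to0$ uniformly as $a\to0$. Since $\essinf_{B_\rho(0)}\Lambda_{\hat f}[\psi]<c$, \eqref{yosida} provides, for all small $a$, a point $h=h_a\in B_\rho(0)$ with $\lambda_a(h)<c$. For $r>0$ define
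\begin{align*}
\phi(x,t)&:=w_a(x'+h)-ac+\theta(x'')+\hat p\cdot x+\gamma(t)+|x''|^2+t^2,\\
N&:=\set{(x,t):\ x'+h\in G,\quad|x''|^2+t^2\leq r^2,\quad\lambda_a(x'+h)\leq c}.
\end{align*}
The set $N$ is compact and contains the origin. We fix $\e$ and $r$ so small that \eqref{small-slope} holds and, for all small $a$,
\begin{itemize}
\item the set $\set{|x''|^2+t^2<4r^2}$ lies in the translated domain $Q$, and on it $D\phi$ is contained in the closed ball of radius $\eta$ around $(\hat p,\gamma'(0))$;
\item $|f(x,t)-f(x',0)|\leq\eta/3$ on $N$.
\end{itemize}
This is possible because $\nabla\theta(0)=0$ and because $x'$ stays in a fixed bounded set on $N$.

By \eqref{slice}, the field $z(x):=e_{\hat p}+z_a(x'+h)$ belongs to $\partial\sigma(\nabla\phi)$ a.e.\ on each time slice near $N$. Its divergence is continuous, and on $N$
\begin{align*}
\divo z(x)-f(x,t)=\lambda_a(x'+h)+f(x'+h,0)-f(x,t)\leq c+2\eta/3.
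\end{align*}
So by \eqref{strict}, $\phi$ is an upper barrier near $N$.

\medskip
\emph{Step 3: the contradiction.}
From \eqref{small-slope} we get, on $N$,
\begin{align*}
(\phi-u)(x,t)\geq a\big(\lambda_a(x'+h)-c\big)+\Big[\e|\psi(x'+h)|+|x''|^2+t^2\Big].
\end{align*}
At a point of $\partial N$ we have $\lambda_a(x'+h)=c$, or $x'+h\in\partial G$, or $|x''|^2+t^2=r^2$. In the first case the right-hand side is nonnegative. In the other two cases the bracket is at least a positive constant independent of $a$, while the first term tends to zero uniformly. Thus $u\leq\phi$ on $\partial N$ for small $a$, and hence on $N$. But $(\phi-u)(0,0)=a(\lambda_a(h)-c)<0$. \qed

\section{Existence}
\label{se:existence}

\begin{theorem}
\label{th:existence}
Let $u_0\in C(\Rn)$ equal a constant $c$ outside a ball. Then \eqref{pde} has exactly one global viscosity solution $u\in C(\Rn\times[0,\infty))$ with $u(\cdot,0)=u_0$ that equals $c$ outside a ball on each bounded time interval. For every $T$ it is both a subfunction and a superfunction.
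\end{theorem}

\begin{proof}
Uniqueness follows from Theorem~\ref{th:comparison}. For existence, we first fix $T$.

\medskip
\emph{Step 1: bounds at $t=0$ and at infinity.}
Let $\sigma^\circ(x):=\max_{\sigma(p)\leq1}x\cdot p$, so that $W=\set{\sigma^\circ\leq1}$. At points of differentiability, $\sigma(\nabla\sigma^\circ)=1$ and $x\cdot\nabla\sigma^\circ=\sigma^\circ$, whence $x/\sigma^\circ(x)\in\partial\sigma(\nabla\sigma^\circ(x))$. Given $r>0$, take a smooth $\chi:\R\to[0,1]$ that vanishes near $0$ and equals $1$ on $[r,\infty)$, and put
\begin{align*}
\beta_r(x):=\max(\sigma^\circ(x),r),\qquad z_r(x):=\chi(\sigma^\circ(x))\frac x{\sigma^\circ(x)}.
\end{align*}
Then $z_r\in\partial\sigma(\nabla\beta_r)$ a.e., and $\divo z_r=\chi'(\sigma^\circ)+(n-1)\chi(\sigma^\circ)/\sigma^\circ$ is bounded and continuous. For given $y\in\Rn$ and $r$, and large $M$, the functions
\begin{align*}
e^{Mt}\beta_r(x-y)\qquad\text{and}\qquad-e^{-Mt}\beta_1(-x)
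\end{align*}
are upper barriers on $Q$, with the fields $z_r(x-y)$ and $z_1(-x)$. Indeed, their time derivatives are at least $Me^{\pm Mt}(1+|x|)/C$, whereas by \eqref{F} and the linear growth of $f$ the term $|F|$ is at most $Ce^{\pm Mt}(1+|x|)$. Here $C$ does not depend on $M$.

Let $A:=\sup u_0-\inf u_0$. Given $y$ and $\e>0$, choose $r$ so that $u_0(x)\leq u_0(y)+\e$ if $\sigma^\circ(x-y)\leq2r$. Choose $R$ so that $u_0(x)=c$ if $\beta_1(-x)\geq R$. By Lemmas~\ref{le:barriers} and~\ref{le:closure}, the continuous functions
\begin{align*}
u_0(y)+\e+\frac Ar\big(e^{Mt}\beta_r(x-y)-r\big),\qquad c+A\big(R+1-e^{-Mt}\beta_1(-x)\big)^+
\end{align*}
are superfunctions. Each is at least $u_0(x)$ at every $(x,t)\in\cl Q$. Let $b_+$ be the infimum of all of them. It is a bounded superfunction, upper semicontinuous on $\cl Q$, with $b_+\geq u_0$. Equality holds at $t=0$ and for large $|x|$. By symmetry there is a bounded subfunction $b_-\leq u_0$, lower semicontinuous on $\cl Q$, with equality at $t=0$ and for large $|x|$.

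\medskip
\emph{Step 2: Perron's method.}
Let $u$ be the supremum of all subfunctions that lie below $b_+$ on $Q$. Then $u$ is a subfunction and $b_-\leq u\leq b_+$. We claim that it is a superfunction.

Let $\phi$ be a lower barrier near a compact set $N$, with $\phi\leq u$ on $\partial N$. Put $v:=\max(u,\phi)$ on $N$ and $v:=u$ elsewhere. Since $b_+$ is a superfunction, $v\leq b_+$. To see that $v$ is a subfunction, let $\tilde\phi$ be an upper barrier near a compact set $\tilde N$, with $v\leq\tilde\phi$ on $\partial\tilde N$. Then $u\leq\tilde\phi$ on $\tilde N$, and so
\begin{align*}
\phi\leq u\leq\tilde\phi\quad\text{on }\partial N\cap\tilde N,\qquad
\phi\leq v\leq\tilde\phi\quad\text{on }N\cap\partial\tilde N.
\end{align*}
These two sets cover $\partial(N\cap\tilde N)$. Lemma~\ref{le:barriers} gives $\phi\leq\tilde\phi$ on $N\cap\tilde N$, and hence $v\leq\tilde\phi$ on $\tilde N$. Thus $v$ is a subfunction below $b_+$, so $v\leq u$. This means that $\phi\leq u$ on $N$, as claimed.

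\medskip
\emph{Step 3: continuity.}
By Lemma~\ref{le:closure} and Theorem~\ref{th:consistency}, the envelopes $u^*$ and $u_*$ are a viscosity subsolution and a viscosity supersolution. On $\cl Q$ we have $b_-\leq u_*\leq u^*\leq b_+$, so both equal $u_0$ at $t=0$ and $c$ for large $|x|$. Theorem~\ref{th:comparison} gives $u^*\leq u_*$ on $Q$. Hence $u$ is continuous on $\Rn\times[0,T)$ with initial value $u_0$.

The restriction of $u$ to a shorter time interval is again a sub- and superfunction, and therefore a viscosity solution. By Theorem~\ref{th:comparison} the functions obtained for different $T$ agree on their common domain. Together they define the global solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:existence} provides a global level set flow. Let $u$ and $v$ be the solutions given by that theorem for data with $\sign u_0=\sign v_0$. It remains to show that $\sign u=\sign v$.

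Let $\e>0$. The data are continuous and constant outside a ball, so $|v_0|$ is bounded away from zero on $\set{|u_0|\geq\e}$. Thus for large $K$
\begin{align*}
-Kv_0^--\e\leq u_0\leq Kv_0^++\e.
\end{align*}
By Lemma~\ref{le:closure} and Theorem~\ref{th:consistency}, both $-Kv^--\e$ and $Kv^++\e$ are viscosity solutions. By Theorem~\ref{th:comparison} the two inequalities persist for all time. Since $\e$ is arbitrary, $u\leq0$ wherever $v\leq0$, and $u\geq0$ wherever $v\geq0$. Exchanging $u$ and $v$ finishes the proof.
\end{proof}

\appendix

\section{The resolvent problem}
\label{se:resolvent}

We prove Proposition~\ref{pr:resolvent}. The set
\begin{align*}
\mathcal C:=\set{-\divo z:\ z\in L^\infty(\T;Z),\ z\in P\text{ a.e.},\ \divo z\in L^2(\T)}
\end{align*}
contains $0$, is convex, and is closed in $L^2(\T)$ by weak-$*$ compactness. Its support function $\E(w):=\sup_{v\in\mathcal C}\int vw$ is nonnegative, convex and lower semicontinuous on $L^2(\T)$. As for any support function, $\partial\E(w)$ is the set of $v\in\mathcal C$ at which the supremum is attained. We define $J_aw:=(I+a\partial\E)^{-1}w$, the unique minimizer of $v\mapsto a\E(v)+\frac12\norm{v-w}_{L^2}^2$.

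For Lipschitz $w$ and $z$ as above,
\begin{align*}
-\int w\divo z=\int z\cdot\nabla w\leq\int\tau(\nabla w),
\end{align*}
with equality exactly when $z\in CH(w;\T)$. Mollifying a measurable selection of $\partial\tau(\nabla w)$ shows that the bound is sharp. Hence
\begin{align}
\label{subdifferential}
\E(w)=\int\tau(\nabla w),\qquad\partial\E(w)=\set{-\divo z:z\in CH(w;\T)}
\end{align}
for $w\in\Lip(\T)$. It follows that
\begin{align}
\label{submodular}
\E(\min(v_1,v_2))+\E(\max(v_1,v_2))\leq\E(v_1)+\E(v_2)
\end{align}
for Lipschitz $v_1,v_2$. Mollification maps $\mathcal C$ into itself and so does not increase $\E$. By lower semicontinuity, \eqref{submodular} extends to $L^2(\T)$.

Let $w_1\leq w_2$ and $v_i:=J_aw_i$. Replacing $(v_1,v_2)$ by $(\min(v_1,v_2),\max(v_1,v_2))$ changes the sum of the two quadratic terms by $\int(v_1-v_2)^+(w_1-w_2)\leq0$. By \eqref{submodular} and the uniqueness of minimizers, $v_1\leq v_2$. So $J_a$ preserves order. It also commutes with translations and with the addition of constants. It is therefore a contraction for the supremum norm and does not increase Lipschitz constants. For Lipschitz $w$ we have $\norm{J_aw-w}_{L^2}^2\leq2a\E(w)\to0$, and the Lipschitz bound makes the convergence uniform. This proves (b), and (a) now follows from \eqref{subdifferential}.

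For (c) we use \cite[Proposition~2.6]{B}: if $A$ is a maximal monotone operator on a Hilbert space and $Aw\neq\emptyset$, then $(w-(I+aA)^{-1}w)/a$ converges strongly, as $a\to0$, to the element of $Aw$ of least norm. Take $A=\partial\E+f$. Then $(I+aA)^{-1}w=J_a(w-af)$, and by \eqref{subdifferential} the element of least norm is $f-\divo z_{\min}$. \qed

\end{document}
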